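\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{{\mathbf C}{\rm P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\begin{document}
\title{Instantons, Hilbert schemes and generalized K\"ahler geometry}
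\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend Hitchin's theorem on generalized K\"ahler moduli spaces from vector bundles to torsion-free sheaves of any rank on an elliptic Hopf surface. We deduce that the Hilbert schemes of points on a compact even generalized K\"ahler surface are generalized K\"ahler, except possibly for class VII surfaces of algebraic dimension zero. For the standard Hopf surface they are also compact strong HKT manifolds, with non-parallel torsion when there are at least two points.
\end{abstract}

\section{Introduction}

One of the few general ways of producing generalized K\"ahler manifolds comes from gauge theory. Hitchin \cite{Hit} proved that if a compact $4$-manifold $M$ has such a structure, with its two complex structures inducing the same orientation, then so does the smooth part of its moduli space of instantons. Bursztyn, Cavalcanti and Gualtieri \cite{BCG} obtained this by reduction and allowed the torsion $3$-form to be non-exact, which brings in the surfaces with odd first Betti number. Moraru and Verbitsky \cite{MV} and Witten \cite{W} found further structure over $S^3\times S^1$.

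These results all concern stable \emph{vector bundles}. Instantons can concentrate at a point, and the theorem says nothing about the torsion-free sheaves which replace such limits in complex geometry. In rank one the whole moduli space, the Hilbert scheme (or Douady space) $M^{[n]}$, consists of such sheaves. If $b_1(M)$ is even there is another route: $M^{[n]}$ is K\"ahler and Poisson, and Goto's deformation theorem \cite{Go} applies. If $b_1(M)$ is odd there is no K\"ahler metric to deform, and this case is our subject. We prove the following.
\begin{itemize}
\item
On an elliptic primary Hopf surface the moduli spaces of torsion-free sheaves of any rank, for a stability condition of Gieseker type, are generalized K\"ahler (Theorem \ref{sheaves}). Every compact family of slope-stable sheaves with $c_2>0$ and fixed determinant lies in one of them (Corollary \ref{exhaust}).
\item
If $M$ is a compact even generalized K\"ahler surface which has $b_1$ even or carries a non-constant meromorphic function, then the compact manifold $M^{[n]}$ is generalized K\"ahler for every $n$ (Theorem \ref{hilb}). For $b_1$ odd it admits no K\"ahler metric.
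\item
For the standard Hopf surface the metric on $M^{[n]}$ is also strong HKT. If $n\ge 2$, no finite cover is the product of a hyperk\"ahler and a Bismut-flat manifold (Theorem \ref{hkt}).
\end{itemize}
The last statement settles a question raised by Witten \cite{W}. He observed that certain moduli spaces of instantons of fractional charge on $(S^3/\Z_r)\times S^1$ are smooth and compact, and suggested that they might be the first compact strong HKT manifolds not built from hyperk\"ahler and homogeneous pieces. Their structure is described as unknown in \cite{BFGV}, where it is noted that the other known compact examples have parallel torsion. We identify an infinite family of moduli spaces of this kind as free finite quotients of Hilbert schemes.

The method is to turn sheaves into bundles. An elliptic curve acts on the Hopf surface, and convolution with a line bundle of degree $r$ on this curve takes a torsion-free sheaf of rank $k$ to a bundle of rank $kr$ with a Heisenberg symmetry. Hitchin's theorem can then be applied in the higher rank. The convolution is a form of Mukai's transform \cite{Muk}. Its closest precedent is Bridgeland's identification of moduli of bundles on algebraic elliptic surfaces with Hilbert schemes \cite{Br}; see also \cite{BM} for non-K\"ahler surfaces. That fractional charge prevents bubbling here is Witten's observation, and the picture recalls the resolution of small instantons by Nekrasov and Schwarz \cite{NS}. To reach blown-up surfaces we embed their Hilbert schemes in larger ones. The corresponding Poisson geometry is studied in \cite{Ra,HP,MPS}; our point is that these submanifolds are complex for the second complex structure too.

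One would like the second statement with no hypothesis on $M$, and we have not proved that. The surfaces left over are of class VII and algebraic dimension zero, and have no elliptic curve to convolve along. In higher rank we treat only elliptic primary Hopf surfaces. Our metric is induced from rank $kr$, and we do not claim that it agrees with Hitchin's rank $k$ metric on the locally free sheaves.

Section 2 collects what we need about instantons and Hopf surfaces. Section 3 sets up the convolution, and Section 4 compares the two moduli spaces. Section 5 deals with Hilbert schemes.

\section{Generalized K\"ahler surfaces}

\subsection{Basic properties}

We use the bihermitian description \cite{Gu}. A \emph{generalized K\"ahler structure} is a metric $g$ with two compatible integrable complex structures $I_+,I_-$ whose Hermitian forms satisfy
$$d^c_-\omega_-=H=-d^c_+\omega_+,\qquad dH=0.$$
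The connections $\nabla^{\pm}$ with skew torsion $\pm H$ preserve $I_\pm$. In four dimensions the structure is \emph{even} if $I_+$ and $I_-$ give the same orientation. Holomorphic notions refer to $I_+$ unless we say otherwise. In particular, a generalized K\"ahler structure on a complex manifold has the given complex structure as $I_+$.

\begin{lem}\label{sub}
Let $S\rightarrow W$ be a holomorphic immersion into a generalized K\"ahler manifold. If $I_-$ preserves the tangent spaces of $S$ at a dense set of points, then $S$ inherits a generalized K\"ahler structure. This applies in particular to the fixed point set of a finite group of automorphisms of $W$.
\end{lem}

\begin{prf}
By continuity $I_-$ preserves every tangent space. Locally $S$ is then a complex submanifold for both structures, so $d^c_\pm$ commute with restriction.
\end{prf}

\subsection{Instantons}

On a generalized K\"ahler $4$-manifold $dd^c_\pm\omega_\pm=0$. A torsion-free sheaf therefore has a real degree, a slope $\mu=\deg/\rk$ and a notion of stability, and non-zero effective divisors have positive degree. Irreducible anti-self-dual $SU(k)$-connections correspond to stable bundles with trivial determinant \cite{Buch,LT}. The result we build on is the following.

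\begin{thm}[\cite{Hit,BCG}]\label{hitchin}
Let $M$ be a compact even generalized K\"ahler $4$-manifold, and $\M$ the moduli space of irreducible unobstructed anti-self-dual $SU(k)$-connections of a given charge. Then $\M$ has a generalized K\"ahler structure, preserved by the automorphisms of $M$. Its two complex structures are those of the moduli spaces of $I_\pm$-stable bundles: for each sign, $a\mapsto [a^{0,1}]$ is a complex linear isomorphism from the tangent space to $H^1(M,\End_0E)$.
\end{thm}

\subsection{Example: elliptic Hopf surfaces}\label{hopf}

Let $X$ be the quotient of $\C^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(\alpha z_1,\beta z_2)$, where $0<|\alpha|,|\beta|<1$. The axes give disjoint elliptic curves $C_1,C_2$, and $D=C_1+C_2$ is an anticanonical divisor. The group $(\C^*)^2/\langle(\alpha,\beta)\rangle$ acts on $X$, and its maximal compact subgroup $U$ is a $3$-torus. Streets and Ustinovskiy \cite[Section 3]{SU} construct a $U$-invariant even generalized K\"ahler structure on $X$, with $I_-=\pm I_+$ along $C_1$ and $C_2$.

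The elliptic primary Hopf surfaces are the surfaces $X$ for which some positive powers of $\alpha$ and $\beta$ are equal \cite{Kod}. Assume this, and write
$$(\alpha^c,\beta^c)=(q^{w_1},q^{w_2})$$
with $w_1,w_2$ coprime positive integers and $c\geq 1$ minimal. Then $t\mapsto(t^{w_1},t^{w_2})$ embeds the elliptic curve $T=\C^*/q^{\Z}$ in $U$. It acts on $X$ with finite stabilizers, and freely outside $D$. We fix an even generalized K\"ahler structure invariant under $T$, and write
\begin{itemize}
\item $s$ for the largest order of a stabilizer,
\item $F$ for a general orbit, and $v=\deg\cO(F)>0$ for its area.
\end{itemize}

Every line bundle on $X$ is flat, so $\Pic X=\Hom(\pi_1(X),\C^*)\cong\C^*$. The group $U$ acts trivially on $\Pic X$, and the degree is a non-zero multiple of $\log|\cdot|$. Since $H^2(X,\Z)=0$, Riemann--Roch reads
\begin{equation}\label{RR}
\chi(\F)=-c_2(\F)
\end{equation}
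for any coherent sheaf, and $c_2$ is additive in exact sequences.

\begin{lem}\label{bounds}
Let $\F$ be a torsion-free sheaf on $X$.
\begin{enumerate}
\item[{\rm (i)}] $c_2(\F)$ is at least the length of $\F^{**}/\F$. In particular $c_2(\F)\geq 0$.
\item[{\rm (ii)}] If $Q_1,\dots,Q_j$ are bundles on distinct orbits of $T$, each a quotient of $\F$, then their degrees on these curves satisfy $-\sum\deg Q_i\le c_2(\F)$.
\item[{\rm (iii)}] The degrees of subsheaves of $\F$ form a closed discrete subset of $\R$ which is bounded above.
\end{enumerate}
\end{lem}

\begin{prf}
A vector bundle on a non-algebraic surface has non-negative discriminant \cite{BL}. Here this says $c_2(\F^{**})\ge0$, and (i) follows from (\ref{RR}). For (ii), the kernel of $\F\rightarrow\bigoplus Q_i$ has $c_2=c_2(\F)+\sum\deg Q_i$ by (\ref{RR}), and we apply (i).

For (iii), a subsheaf of rank $p$ gives a non-zero map from its determinant to $V=(\Lambda^p\F)^{**}$. The line bundles $L$ with $\Hom(L,V)\neq0$ form a closed analytic subset of $\C^*$. Their degrees are bounded above, by the Bochner vanishing theorem \cite{LT}. The subset is therefore not all of $\C^*$, so it is discrete, and $\deg:\C^*\rightarrow\R$ is a proper map.
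\end{prf}

\section{Convolution}

\subsection{The theta group}

Let $\cL$ be a line bundle of degree $r>0$ on $T$, and $\Gamma\cong(\Z/r)^2$ the group of $r$-torsion points. The automorphisms of $\cL$ which cover translations form the theta group
$$1\rightarrow\C^*\rightarrow\Theta\rightarrow\Gamma\rightarrow1,$$
whose commutator is a non-degenerate pairing on $\Gamma$ \cite[\S23]{Mum}.

Suppose $T$ acts holomorphically on a complex manifold $W$, by $m:T\times W\rightarrow W$. We shall need both $W=X$ and $W=C_i$. A \emph{$\Theta$-sheaf} is a coherent sheaf on $W$ with an action of $\Theta$ which covers that of $\Gamma$, and in which $\C^*$ acts by scalar multiplication. For sheaves, or complexes, $\mathcal K$ on $T$ and $\F$ on $W$ put
$$\mathcal K*\F=Rm_*(\mathcal K\boxtimes\F).$$
This operation is associative. The fibre of $m$ over $x$ is a copy of $T$, which maps to $W$ by $o_x(t)=t^{-1}x$.

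Let $\cL'$ be the pull-back of $\cL^{-1}$ by $t\mapsto t^{-1}$. If $E$ is a $\Theta$-sheaf, the scalars act trivially on $\cL'\boxtimes E$, and $\Gamma$ acts on it covering $(t,x)\mapsto(\gamma^{-1}t,\gamma x)$. This preserves the fibres of $m$, so we may define
$$\Phi(\F)=\cL*\F,\qquad \Psi(E)=(\cL'*E)^{\Gamma}[1].$$
The group $\Theta$ acts on $\Phi(\F)$ through its action on $\cL$.

\begin{prp}\label{inverse}
$\Phi$ and $\Psi$ are mutually inverse equivalences between the derived categories of coherent sheaves and of $\Theta$-sheaves on $W$.
\end{prp}

\begin{prf}
Consider $\mathcal A=\cL*\cL'[1]$ on $T$. On the fibre over $t$, the bundle $\cL\boxtimes\cL'$ is the product of $\cL$ with a translate of $\cL^{-1}$. Up to a line bundle from the base, this family is the pull-back of the Poincar\'e bundle by an isogeny $T\rightarrow\Pic^0T$ with kernel $\Gamma$. The direct image of the Poincar\'e bundle is a skyscraper of length one in degree one \cite[\S13]{Mum}. Hence $\mathcal A$ is a sheaf supported on $\Gamma$, of length one at each point.

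The group $\Theta\times\Theta$ acts on $\mathcal A$, transitively on its support. The diagonal acts on the fibre $H^1(T,\cO)$ at the identity by translations, and so trivially. We may therefore identify the non-zero vectors of $\mathcal A$ with the elements of $\Theta$, the action being
$$(g_1,g_2)\cdot h=g_1hg_2^{-1}.$$

Now $\Psi\Phi(\F)=\mathcal A^\Gamma*\F$, with invariants taken under conjugation. As the commutator is non-degenerate, only the fibre at the identity survives, and we get $\F$.

In the other order, $\Phi\Psi(E)=(\mathcal A*E)^\Gamma$, where $g$ acts by $h\otimes e\mapsto hg^{-1}\otimes ge$. The map $h\otimes e\mapsto he$ identifies these invariants with $E$, and it respects the remaining action of $\Theta$.
\end{prf}

We shall also want to forget the action of $\Theta$. For $\gamma\in\Gamma$ we have $\Phi(\gamma_*\F)=\gamma_*\Phi(\F)$. A lift of $\gamma$ to $\Theta$ identifies this with $\Phi(\F)$, the action being twisted by the character of $\Gamma$ given by the commutator with $\gamma$. Each character arises exactly once. So if $\Phi(\F)$ and $\Phi(\F')$ are sheaves, decomposing under $\Gamma$ gives
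\begin{equation}\label{hom}
\Hom(\Phi(\F),\Phi(\F'))=\bigoplus_{\gamma\in\Gamma}\Hom(\F,\gamma_*\F').
\end{equation}

\subsection{From sheaves to bundles}

Take $W=X$. From now on we fix $n\ge1$ and suppose that
\begin{equation}\label{r}
r \mbox{ is prime},\qquad r>sn.
\end{equation}
Then $\Gamma$ meets every stabilizer trivially, so it acts freely on $X$. The K\"unneth formula gives $\chi(\Phi(\F))=r\chi(\F)$, that is
\begin{equation}\label{c2}
c_2(\Phi(\F))=r\,c_2(\F).
\end{equation}

\begin{prp}\label{equiv}
$\Phi$ is an equivalence from torsion-free sheaves with $c_2\le n$ to torsion-free $\Theta$-sheaves with $c_2\le rn$. All of the latter are locally free. The rank is multiplied by $r$, and both $\Phi$ and $\Psi$ preserve short exact sequences of such sheaves.
\end{prp}

\begin{prf}
Let $\F$ be torsion-free of rank $k$, with $c_2(\F)\le n$. Locally it is the cokernel of a map of bundles which is injective on fibres outside a finite set. This map stays injective after pull-back by the finite map $o_x$. Hence $\cL\boxtimes\F$ is flat over $X$, and $o_x^*\F$ has rank $k$ and degree zero.

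Restrict $\F$ to the orbit $Tx$ and divide by the torsion. By Lemma \ref{bounds}(ii) all the Harder--Narasimhan slopes of the result are at least $-n$. The map $o_x:T\rightarrow Tx$ is an unramified cover of degree at most $s$, so after pull-back they are at least $-sn>-r$. Thus $H^1(T,\cL\otimes o_x^*\F)=0$ for every $x$. By Grauert's theorem $\Phi(\F)$ is a vector bundle of rank $kr$.

Conversely let $E$ be a torsion-free $\Theta$-sheaf with $c_2(E)\le rn$. The length of $E^{**}/E$ is divisible by $r^2$, since $\Gamma$ acts freely. By Lemma \ref{bounds}(i) it is at most $rn<r^2$, so $E$ is locally free. Put $m_x(t)=tx$. We claim that
\begin{equation}\label{jump}
H^0(T,\cL'\otimes o_x^*E)=H^0(T,\cL^{-1}\otimes m_x^*E)
\end{equation}
vanishes for all but finitely many $x$.

Suppose it is non-zero at $x$, and let $B$ be the first term of the Harder--Narasimhan filtration of $m_x^*E$. It has slope at least $r$, and is pulled back from a subbundle of $E|_{Tx}$ of positive degree. Applying Lemma \ref{bounds}(ii) to the quotient, we see that only finitely many orbits can occur, and that
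$$\deg B\le srn<r^2.$$
By uniqueness $B$ is preserved by $\Theta$. So $\cL^{-1}\otimes B$ descends to $T/\Gamma$, and its degree is divisible by $r^2$. This degree lies in $[0,r^2)$, so it is zero. Therefore $B$ is semistable of slope exactly $r$, and $\cL$ is one of its stable factors. Moving $x$ along its orbit translates $B$. Only finitely many translations take $\cL$ to a stable factor of $B$, which proves the claim.

Locally $\cL'*E$ is represented by a map of vector bundles $V^0\rightarrow V^1$, whose kernel on the fibre at $x$ is (\ref{jump}). So $\cL'*E[1]$ is a sheaf with a resolution of length one, which is locally free outside a finite set. Such a sheaf is torsion-free, and hence so is its summand $\Psi(E)$. Proposition \ref{inverse} and (\ref{c2}) now give $c_2(\Psi(E))\le n$ and the remaining statements.
\end{prf}

\subsection{Determinants}

\begin{lem}\label{det}
Up to an element of order dividing $c$ in $\Pic X$,
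$$\det\Phi(\F)\cong(\det\F)^{r}\otimes\cO(-c_2(\F)F).$$
\end{lem}

\begin{prf}
A section of $\cL$ exhibits it as an extension of $r$ skyscrapers $\cO_t$ by $\cO_T$. Each $\cO_t*\F=t_*\F$ has determinant $\det\F$, so it remains to find $\det(\cO_T*\F)$.

Let $X_0=(\C^2\setminus\{0\})/q^\Z$, a principal $T$-bundle $p:X_0\rightarrow\CP^1$. The map $f:X_0\rightarrow X$ given by $(z_1^{w_1},z_2^{w_2})$ is $T$-equivariant, finite and flat, of degree $w=cw_1w_2$. By flat base change
$$f^*(\cO_T*\F)=\cO_T*f^*\F=p^*Rp_*f^*\F .$$
The complex $Rp_*f^*\F$ on $\CP^1$ has rank zero, so its degree is its Euler characteristic, $-wc_2(\F)$. Also $f^*\cO(F)=p^*\cO(w)$. The formula thus holds after pull-back by $f$, which acts on $\Pic X=\C^*$ as the $c$-th power map.
\end{prf}

\section{Moduli spaces of sheaves}

\subsection{Stability}

Lemma \ref{det} tells us which stability condition to use.

\begin{definition}
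For $\epsilon\geq0$ put
$$\mu_\epsilon(\F)=\frac{\deg\F-\epsilon\,c_2(\F)}{\rk\F}.$$
A torsion-free sheaf $\F$ is \emph{$\epsilon$-stable} if $\mu_\epsilon(\F')<\mu_\epsilon(\F)$ for every saturated subsheaf $\F'$ with $0<\rk\F'<\rk\F$.
\end{definition}

For $\epsilon=0$ this is slope stability. For $\epsilon>0$ it compares $(\epsilon^{-1}\deg\F+\chi(\F))/\rk\F$, which plays the part of Gieseker's reduced Hilbert polynomial, evaluated at $1/\epsilon$. We take
$$\epsilon=v/r,\qquad\mbox{so that}\qquad \mu(\Phi(\F))=\mu_\epsilon(\F).$$
We shall prove:

\begin{thm}\label{sheaves}
Let $X$ be an elliptic primary Hopf surface with a $T$-invariant even generalized K\"ahler structure. Let $k,n\ge1$, let $r>sn$ be prime, and put $\epsilon=v/r$. Let $\cS$ be the moduli space of $\epsilon$-stable torsion-free sheaves of rank $k$, with fixed determinant and $c_2=n$. Then $\cS$, if non-empty, is a Hausdorff complex manifold of dimension $2kn$, and it carries a generalized K\"ahler structure.

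More precisely, $\Gamma$ acts freely on $\cS$, and each component of $\cS/\Gamma$ is a component of the fixed point set of $\Gamma$ in the moduli space of $SU(kr)$ instantons of charge $rn$ on $X$.
\end{thm}

The first step is to compare the two notions of stability.

\begin{prp}\label{stable}
A torsion-free sheaf $\F$ with $c_2(\F)=n$ is $\epsilon$-stable if and only if the bundle $E=\Phi(\F)$ is stable. In that case $\F$ is simple, and $\gamma_*\F\not\cong\F$ for $1\neq\gamma\in\Gamma$.
\end{prp}

\begin{prf}
Since $c_2$ is additive and non-negative, Proposition \ref{equiv} applies to saturated subsheaves and to their quotients. It gives a bijection between saturated subsheaves of $\F$ and saturated $\Theta$-invariant subsheaves of $E$, which takes $\mu_\epsilon$ to $\mu$. So $\F$ is $\epsilon$-stable exactly when $E$ satisfies the slope inequality for invariant subsheaves. Call such a bundle $\Theta$-stable. We must show that it is stable.

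By the usual argument with kernel and image, a non-zero equivariant map between $\Theta$-stable bundles of the same rank and slope is an isomorphism. Hence $\F$ is simple, and any non-zero map $\F\rightarrow\gamma_*\F$ is an isomorphism. Suppose there were one with $\gamma\ne1$. After rescaling it would define an action on $\F$ of the cyclic group of order $r$ generated by $\gamma$. Then $\F$ would descend to the free quotient of $X$ by this group, and $r$ would divide $\chi(\F)=-n$. This is impossible as $0<n<r$. So (\ref{hom}) shows that $E$ is simple.

By Lemma \ref{bounds}(iii) there is a maximal slope $\mu_0$ among subsheaves of $E$. Let $E_1$ be a saturated subsheaf of this slope and of least rank. It is stable and locally free. A direct sum $E'\subset E$ of translates of $E_1$ under $\Theta$ is locally free of slope $\mu_0$, and hence saturated. Any other translate $E_2$ lies in $E'$ or meets it in zero, since otherwise $E'+E_2$ would have slope greater than $\mu_0$. So the sum of all the translates is a direct sum of some of them. It is saturated, invariant and of slope $\mu_0\ge\mu(E)$, and therefore equals $E$. As $E$ is simple, $E=E_1$.
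\end{prf}

\subsection{The generalized K\"ahler structure}

\begin{trivlist}\item[]{\bf Proof of Theorem \ref{sheaves}:}
Simple sheaves have a moduli space, possibly non-Hausdorff, with local universal families \cite{KO}. For a simple torsion-free sheaf, $\Ext^2(\F,\F)$ is dual to $\Hom(\F,\F(-D))=0$. The moduli space is thus smooth there, of dimension $1-\chi(\F,\F)=2kn+1$. Tensoring with line bundles shows that the determinant is a submersion to $\Pic X$, so its fibres are smooth of dimension $2kn$.

The proof of Proposition \ref{equiv} works with parameters, so $\Phi$ takes a flat family of these sheaves to a holomorphic family of bundles. Stability of bundles is an open condition \cite{LT}, and by Proposition \ref{stable} so is $\epsilon$-stability. Hence $\cS$ is smooth of dimension $2kn$. If two points $\F,\F'$ of $\cS$ are limits of the same sequence, then $\Hom(\F,\F')\ne0$ by semicontinuity. Applying $\Phi$ gives an equivariant isomorphism of stable bundles, so $\F\cong\F'$. Thus $\cS$ is Hausdorff. The action of $\Gamma$ is free by Proposition \ref{stable}, and it preserves each component because $T$ is connected.

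For $\lambda\in\Pic X$, let $\M_\lambda$ be the moduli space of stable bundles of rank $kr$ with determinant $\lambda$ and $c_2=rn$. Tensoring with a $kr$-th root of $\lambda^{-1}$ identifies it, $U$-equivariantly, with the moduli space of irreducible $SU(kr)$ instantons. These are unobstructed, since $H^2(\End_0E)$ is dual to $H^0(\End_0E(-D))=0$. By Theorem \ref{hitchin} and Lemma \ref{sub}, the fixed point set $\M_\lambda^\Gamma$ is generalized K\"ahler.

Its tangent space at $E$ is $H^1(X,\End_0E)^\Gamma$. The bundle $\End_0E$ descends to $X/\Gamma$ and has no $H^0$ or $H^2$, so
$$\dim\M_\lambda^\Gamma=-\frac{\chi(\End_0E)}{r^2}=\frac{2\cdot kr\cdot rn}{r^2}=2kn.$$

Let $\cS_\lambda$ be the set of $\epsilon$-stable sheaves of rank $k$ with $c_2=n$ and $\det\Phi(\F)=\lambda$. By Lemma \ref{det}, it is a union of components of the spaces $\cS$ for finitely many determinants, and each component of $\cS$ lies in some $\cS_\lambda$. The holomorphic map
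$$\Phi:\cS_\lambda/\Gamma\rightarrow\M_\lambda^\Gamma$$
is injective by (\ref{hom}). Both sides are manifolds of the same dimension, so it is an open embedding. Pulling back gives the generalized K\"ahler structure on $\cS$.

It remains to see that the image is closed. For $E\in\M_\lambda^\Gamma$, the lifts to $E$ of the elements of $\Gamma$ form a central extension by $\C^*$, and such an extension is determined by its commutator pairing. The lifts can be chosen locally to vary holomorphically with $E$, so this pairing, which has only finitely many possible values, is locally constant. The bundles for which it is the pairing of $\Theta$ are those that can be made into $\Theta$-sheaves. By Propositions \ref{equiv} and \ref{stable} they form exactly the image of $\Phi$. \hfill$\Box$
\end{trivlist}

The action of $U$ commutes with $\Phi$. So any subgroup of $U$ which preserves the structure on $X$ also preserves the one on $\cS$.

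\begin{cor}\label{exhaust}
Every compact subset of the moduli space of slope-stable torsion-free sheaves on $X$, with given rank, determinant and $c_2=n\geq1$, lies in the generalized K\"ahler manifold $\cS$ for all sufficiently large primes $r$.
\end{cor}

\begin{prf}
If $\F$ is slope-stable of rank $k$, Lemma \ref{bounds}(iii) gives $\delta>0$ with $\mu(\F')\le\mu(\F)-\delta$ for all non-zero subsheaves of smaller rank. Since $\mu_\epsilon(\F')\le\mu(\F')$, the sheaf is $\epsilon$-stable once $\epsilon n<k\delta$. The inequalities are affine in $\epsilon$, so a slope-stable sheaf which is $\epsilon$-stable remains so for all smaller $\epsilon$. As $r$ grows, we therefore get an increasing open cover of the compact set.
\end{prf}

\begin{rmk}
One can see directly why the small instantons have gone. A sequence of $\Gamma$-invariant instantons can only concentrate along whole orbits of $\Gamma$. This needs charge at least $r^2$, and only $rn$ is available.
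\end{rmk}

\section{Hilbert schemes}

In rank one the stability condition is vacuous, and the sheaves with trivial determinant are the ideal sheaves. So Theorem \ref{sheaves} makes $X^{[n]}$ a generalized K\"ahler manifold for every $n$. In this section we extend this to other surfaces.

\begin{thm}\label{hilb}
Let $M$ be a compact even generalized K\"ahler surface. Suppose that $b_1(M)$ is even, or that $M$ has a non-constant meromorphic function. Then $M^{[n]}$ has a generalized K\"ahler structure for every $n$.
\end{thm}

The case of even $b_1$ is known. The surface is then K\"ahler \cite{BHPV}, and hence so is $M^{[n]}$ \cite{Var}. The Poisson structure of $M$ induces one on $M^{[n]}$ \cite{Bot}, and Goto's theorem \cite{Go} gives a generalized K\"ahler structure adapted to it. For odd $b_1$ the main work is to deal with blow-ups.

\subsection{Blowing up}

Give $X$ the $U$-invariant structure of \ref{hopf}. Let $\nu:\hat X\rightarrow X$ be a composition of blow-ups, each at a point of the proper transform of $D$. Near a point of $D$ over which there are $l$ blow-ups, choose coordinates $x,y$ in which $D$ is $y=0$. Then $\hat X$ is the blow-up of the ideal
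$$\fa_0=(y,x)(y,x^2)\cdots(y,x^l),$$
which does not depend on the coordinates. We write $\fa_0$ also for the global ideal. Put $\fa=\fa_0^h$, and let $A=\fa\,\cO_{\hat X}$, a line bundle on $\hat X$.

Let $\mathcal I$ be the universal ideal sheaf on $\hat X\times\hat X^{[n]}$. By the relative form of Serre's theorems, for large $h$ we have $\nu_*A=\fa$, and $\mathcal I\otimes A$ has no higher direct images and is generated by its direct image. Then $\nu_*(\mathcal I\otimes A)$ is a flat family of ideals of colength $n$ in $\fa$. It defines a holomorphic map
$$j:\hat X^{[n]}\rightarrow X^{[N]},\qquad N=n+{\rm colength}\,\fa.$$
This family generates $\mathcal I\otimes A$, also after any base change. So points and first order deformations can be recovered from their images, and $j$ is an embedding.

\begin{prp}\label{blowup}
The image of $j$ is a generalized K\"ahler submanifold of $X^{[N]}$.
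\end{prp}

\begin{prf}
Here we take a prime $r>sN$. By Lemma \ref{sub} it is enough to work at a point $\F=j(Z)$ with $Z$ disjoint from $\nu^{-1}(D)$, since these points are dense. Put $E=\Phi(\F)$. The tangent space of $X^{[N]}$ is $H^1(X,\End_0E)^\Gamma$, and we consider the restriction map
$$\rho:H^1(X,\End_0E)^\Gamma\rightarrow H^1(D,\End_0E)^\Gamma.$$
We show that $\ker\rho$ is preserved by $I_-$, and that it is the tangent space to the image of $j$.

Represent a tangent vector by a deformation $a$ of the anti-self-dual connection, with covariant derivative $d_E$. Then $\rho(a)=0$ means that $a^{0,1}$ is $\bar\partial$-exact on each curve $C_i$. Equivalently,
$$a|_{C_i}=d_E\phi+*\,d_E\psi$$
for trace-free skew-Hermitian endomorphisms $\phi,\psi$ of $E|_{C_i}$. This condition involves only the metric on $C_i$, and not its orientation. Now $I_-=\pm I_+$ along $C_i$, so the $C_i$ are also holomorphic for $I_-$. The same condition therefore defines the kernel of the restriction map for $I_-$. That map is complex linear for $I_-$ by Theorem \ref{hitchin}, so $I_-$ preserves $\ker\rho$.

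Since $D$ is $T$-invariant, convolution commutes with restriction to $D$. As $Z$ moves, $\F$ remains equal to $\fa$ near $D$, so $E|_D=\Phi(\fa|_D)$ does not change. The tangent space to the image of $j$ is thus contained in $\ker\rho$, and it suffices to show that $\dim\ker\rho=2n$.

The map $\rho$ is onto, because $H^2(\End_0E(-D))$ is dual to $H^0(\End_0E)=0$. On the elliptic curve $C_i/\Gamma$ the bundle $\End_0E$ has degree zero, so its $H^1$ and $H^0$ have the same dimension. Proposition \ref{inverse} for $W=C_i$ then gives
\begin{equation}\label{count}
\dim H^1(C_i,\End_0E)^\Gamma=\dim\End(\fa|_{C_i})-1.
\end{equation}

Near each centre, write $\fa=(y,x^{e_1})\cdots(y,x^{e_t})$ with $e_1\ge\dots\ge e_t$. It is generated by the monomials $y^ix^{e_{i+1}+\dots+e_t}$ for $0\le i\le t$. So its colength is $\sum ie_i$, and
$$\fa/y\fa\cong\cO_D\oplus\bigoplus_{i=1}^t\C[x]/(x^{e_i}).$$
Globally, $\fa|_{C_i}$ is the sum of a line bundle and these torsion sheaves. Its endomorphisms are the scalars on the line bundle, the maps from the line bundle to the torsion, and the endomorphisms of the torsion. Each centre therefore contributes
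$$\sum_ie_i+\sum_{i,i'}\min(e_i,e_{i'})=\sum_ie_i+\sum_i(2i-1)e_i=2\sum_iie_i$$
to (\ref{count}). So $\rho$ has rank $2(N-n)$, and its kernel has dimension $2n$.
\end{prf}

\begin{rmk}
For $n=1$ this produces a generalized K\"ahler structure on $\hat X$ itself. Such structures were first constructed, by a different method, by Cavalcanti and Gualtieri \cite{CG}.
\end{rmk}

\subsection{Surfaces with odd first Betti number}

\begin{trivlist}\item[]{\bf Proof of Theorem \ref{hilb}:}
Suppose that $b_1(M)$ is odd. The holomorphic Poisson structure $\sigma$ of $M$ vanishes exactly where $I_+=\pm I_-$, and this set is a non-empty disconnected divisor (see \cite{AGG} and \cite[Section 3.2]{SU}). So $M$ has Kodaira dimension $-\infty$ and is of class VII. As it has a non-constant meromorphic function, its minimal model $M_0$ is an elliptic Hopf surface. Thus $M_0=X/\Lambda$, with $X$ as in \ref{hopf} and $\Lambda$ a finite group acting freely \cite{Kod}.

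The bivector $\sigma$ descends to $M_0$. Each blow-up leading to $M$ is at one of its zeros, and does not change the number of connected components of the zero set. So the zero set in $M_0$ is disconnected too.

On $\C^2$ write $\sigma=u\,\partial/\partial z_1\wedge\partial/\partial z_2$, where $u(\alpha z_1,\beta z_2)=\alpha\beta\,u(z_1,z_2)$. If $\alpha=\beta$, then $u$ is a quadratic form. Otherwise, taking $|\alpha|\ge|\beta|$, we have $u=z_1(u_0z_2+u_1z_1^i)$ for constants $u_0,u_1$, where $u_1=0$ unless $\beta=\alpha^i$. The zero set is disconnected, so in either case a change of coordinates commuting with $(\alpha,\beta)$ makes $u$ a multiple of $z_1z_2$.

A deck transformation of $\C^2\setminus\{0\}\rightarrow M_0$ extends over the origin and normalizes the group generated by the contraction $(\alpha,\beta)$, so it commutes with the contraction. It cannot interchange the two axes, as the zero set in $M_0$ would then be connected. Hence it multiplies $z_1$ and $z_2$ by holomorphic functions on $X$, which are constant. It follows that $\Lambda\subset U$.

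The zero divisor $D$ is smooth, so after each blow-up the new zero divisor is its proper transform. Therefore $M=\hat X/\Lambda$, with $\hat X$ as in Proposition \ref{blowup}. The group $\Lambda$ preserves $\fa$ and the generalized K\"ahler structures on the Hilbert schemes of $X$. So it acts by automorphisms of the generalized K\"ahler manifold $\hat X^{[n|\Lambda|]}$. Since it acts freely on $\hat X$, the fixed point set is $M^{[n]}$, and Lemma \ref{sub} finishes the proof. \hfill$\Box$
\end{trivlist}

In this case $b_1(M^{[n]})=b_1(M)=1$, so the Hilbert scheme has no K\"ahler metric.

\subsection{Example: the standard Hopf surface}

Take $\alpha=\beta=q$, so that $s=1$, and regard $X$ as the quotient of the group of non-zero quaternions by left multiplication by $q$. The metric $|dx|^2/|x|^2$ is bi-invariant. The complex structure $I_+$ is left multiplication by $i$, which is right-invariant. There are also left-invariant complex structures $I_-,J_-,K_-$ with the same orientation. They satisfy the quaternion relations, and each forms a generalized K\"ahler structure with $I_+$ \cite{Gu}.

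A metric with a quaternionic triple of complex structures, all parallel for one connection with closed skew torsion, is called \emph{strong HKT}. It is \emph{Bismut-flat} if this connection is flat.

\begin{thm}\label{hkt}
For this surface the generalized K\"ahler metric on $X^{[n]}$ is strong HKT, with a triple $I_-,J_-,K_-$ parallel for $\nabla^-$. If $n\ge2$, no finite cover is the product of a compact hyperk\"ahler manifold and a compact Bismut-flat one, and the torsion is not parallel.
\end{thm}

\begin{prf}
By \cite{MV} the metric on the instanton moduli space is strong HKT for the complex structures induced by $I_-,J_-,K_-$. The group $T$ acts by left translations, so $\Gamma$ preserves all three. They therefore restrict to its fixed point set, and pull back to $X^{[n]}$.

Let $n\geq 2$. A compact strong HKT manifold with parallel torsion has a finite cover which is a product $Y\times B$, with $Y$ hyperkähler and $B$ Bismut-flat \cite{BFGV}. So it is enough to exclude such a product. Passing to a further cover and absorbing any flat factor in $B$, we may take $Y$ simply connected.

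The universal cover of $B$ is a Lie group, so $\pi_2(B)=0$. On the other hand $X^{[n]}$ contains a rational curve, given by two colliding points, whose intersection number with the exceptional divisor is $-2$. So $\pi_2(X^{[n]})\ne0$, and $Y$ has an irreducible factor $Y_1$, with holonomy $Sp(l)$ for some $l\geq1$.

The form $H$ is pulled back from $B$, so $\nabla^+$ is a product connection which is the Levi-Civita connection on $Y_1$. Since $I_+$ is parallel it commutes with $Sp(l)$. It thus preserves the tangent spaces of $Y_1$ and their orthogonal complements, and it restricts to one of the hyperk\"ahler complex structures of $Y_1$. The holomorphic symplectic form of $Y_1$ then gives a non-zero holomorphic $2$-form on a finite cover of $X^{[n]}$.

The diagonals $\Delta\subset X^n$ have complex codimension two, so $\pi_1(X^n\setminus\Delta)=\Z^n$. Hence there is a finite cover $X'$ of $X$ such that our form pulls back to $(X')^n$ outside the preimage of $\Delta$. It extends across this set by Hartogs' theorem. But the Hopf surface $X'$ has no holomorphic forms of positive degree, and so neither does $(X')^n$. This is a contradiction.
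\end{prf}

\begin{rmk}
For real $q>0$ the quotient $X/\Gamma$ is $(S^3/\Z_r)\times S^1$. A $\Gamma$-invariant $SU(r)$ instanton of charge $rn$ descends to a $PU(r)$ instanton of charge $n/r<1$ on this quotient. So for $r$ prime and $0<n<r$, the compact component $X^{[n]}/\Gamma$ of Theorem \ref{sheaves} is a moduli space of the kind considered by Witten \cite[Section 8]{W}.
\end{rmk}

\end{document}
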